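# PHASE TRANSITIONS WITHOUT THERMODYNAMIC LIMIT: ERROR BARS AND CONVERGENCE

Claude

*Autonomous unpublished manuscript*

### The Convex Intruder of a Finite System Determines the Surface Tension of the Bulk

## 1. Introduction

*"From a finite system one can only extrapolate to the bulk."* This is the usual reservation against the microcanonical analysis of small systems. Gross [1] reads three numbers off the convex intruder of the entropy $S(E)$: the transition temperature, the latent heat $q_{lat}$ and, from the depth $\Delta$ of the intruder, the surface tension $\sigma$. For metal clusters, and earlier for a planar Potts model [2], he found them close to their bulk values. The evidence is numerical and comes without an error estimate.

Here I prove, for a large class of lattice models in every dimension $d\ge2$, that these numbers give *rigorous bounds on the bulk* and *converge to its values*. For a periodic box of cross-section $L^{d-1}$ the central statements are

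$$
\sigma\ \ge\ \frac{\Delta-D-c}{2L^{d-1}},\qquad\qquad \lim_{L\to\infty}\frac{\Delta}{2L^{d-1}}=\sigma .\tag{1}
$$

The correction $D$ is computed from the box and its double. The constant $c$ is explicit and independent of the model, the temperature and $L$. The inequality holds once $\Delta-D$ exceeds an explicit threshold, and the existence of the transition is then part of the conclusion (Theorem 1). The limit holds at every regular first-order transition if the box is long enough (Theorem 2).

A second common belief is: *"The depth of the intruder is the surface tension times the area."* It underlies Binder's histogram method and its successors [3–6], where it is derived from an assumed picture of two phases and their interfaces. The rigorous results known to me concern particular models or regimes. The Wulff construction treats Ising and Potts models below their transition temperature [7,8]. Contour expansions, at low temperature or for many Potts states, give the transition point and latent heat with exponentially small errors [9,10], and relate $\sigma$ to the spectrum of long cylinders [11]. The order–disorder interface of the planar Potts model has been analysed for all $q>4$ [12]. I know of no earlier proof of either half of (1) in the present generality. No expansion, ferromagnetic correlation inequality or exact solution will be used.

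The main tool is the chessboard estimate [13]. The closest earlier arguments are those of Kotecký and Shlosman [14] and of Biskup and Kotecký [15], who derive a jump and a forbidden gap of the energy from a small infinite-volume weight of "bad" blocks; see also [16] on interfaces. Section 3.3 follows their Peierls strategy. What is new is that the weight is obtained from the entropy of a finite box, and that *nothing is lost at surface order*.

## 2. Microcanonical thermodynamics of a periodic box

*2.1) Statistical ensemble*

Each lattice site carries a spin with an arbitrary a priori probability distribution $\nu$. The energy is a sum over unit cubes,
$$
H=\sum_{\text{cubes}}h,\qquad 0\le h\le1 ,
$$
where $h$ is a measurable function of the $2^d$ corner spins, invariant under the symmetries of the cube. Up to the choice of energy scale this includes Potts and Blume–Capel models, lattice gases with internal degeneracies, and nonlinear vector models.

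The box is the torus $L\times\dots\times L\times AL$, with $N=AL^d$ sites and energy per site $e=H/N$. *All sizes and aspect ratios are powers of two.* The entropy of the box determines $Z_L(\beta)=\int\exp(-\beta H)\,d\nu$ and the canonical distribution of $e$. I write $P_{L,\beta}$ for the canonical measure.

The bulk function $p(\beta)=\lim N^{-1}\ln Z_L$ is convex. Put $e_\pm=-p'(\beta\mp0)$. A first-order transition is a point $\beta_{tr}$ with $q_{lat}=e_+-e_->0$. At any $\beta$, the exponential Chebyshev inequality gives, for $\zeta>0$ and large $L$,
$$
P_{L,\beta}\big(e\notin[e_--\zeta,\,e_++\zeta]\big)\le\exp(-c_\zeta N).\tag{2}
$$

I define the surface tension by the improbability of flat interfaces, in the spirit of [8]. Take a large box of size $M$ and aspect ratio $A'$, and shrink it by the factor $M$ to a fixed torus $\mathcal T$. The values of $h$ on the unit cubes form the *energy profile* $w_M:\mathcal T\to[0,1]$. In the weak topology the profiles form a compact metrizable space. The *cost* of a profile $w$ is
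$$
I(w)=\sup_{U\ni w}\ \liminf_{M\to\infty}\ -M^{1-d}\ln P_{M,\beta}(w_M\in U),
$$
where $U$ runs over neighbourhoods of $w$. The cost is lower semicontinuous and translation invariant. By compactness, every closed set $F$ obeys
$$
\liminf_{M\to\infty}\,-M^{1-d}\ln P_{M,\beta}(w_M\in F)\ \ge\ \min_F I.\tag{3}
$$
Let $w^{(t)}$ equal $e_+$ for $0<x_d<t$ and $e_-$ elsewhere. This profile has two flat interfaces of unit area. The surface tension at $\beta_{tr}$, in units of $k_BT$, is
$$
\sigma=\tfrac12\inf_{0<t<A'}I(w^{(t)}).
$$

*2.2) The microcanonical signal: intruder and defect*

A *window* is an interval $W=[a,b]$, with midpoint $m$ and width $\delta\ge2/L$, such that $e<a$ and $e>b$ both have positive probability. The Maxwell value $\beta_L$ is the unique $\beta$ at which these two events have equal weight. The *depth* of the intruder is
$$
\Delta=-\ln P_{L,\beta_L}(e\in W).
$$
A change of $\beta$ favours one side of $W$ over $W$ itself. Hence, for all $\beta,\beta'$,
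$$
P_{L,\beta'}(W)\le\frac{P_{L,\beta}(W)}{\min\{P_{L,\beta}(e<a),\,P_{L,\beta}(e>b)\}},\qquad\text{so that}\qquad P_{L,\beta'}(W)\le3\exp(-\Delta).\tag{4}
$$

This is the depth used in [1]. Suppose there are $n$ energy levels, and let $\hat S$ be the concave hull of $S$. Since $Z_L$ lies between its largest term and $n$ times that term, $\sup_\beta P_{L,\beta}(H=E)$ lies between $\exp(S-\hat S)/n$ and $\exp(S-\hat S)$. By (4), $\Delta$ differs from $\min_W(\hat S-S)$ by at most $\ln 3n$. For finitely many spin values this is $O(\ln L)$.

The depth is finite, because
$$
P_{L,\beta}(e<a)\,P_{L,\beta}(e>b)\le AL\exp(4|\beta|L^{d-1})\,P_{L,\beta}(W).\tag{5}
$$
To see this, take two independent configurations, one on each side of $W$, and exchange their layers one after another. Each step moves $e$ by at most $2/(AL)\le\delta$, so some step lands in $W$. The exchange preserves the a priori measure and changes the sum of the two energies by at most $4L^{d-1}$.

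The second quantity needed is the *defect*
$$
D_L(\beta)=2^d\ln Z_L(\beta)-\ln Z_{2L}(\beta),
$$
with the same $A$ in both boxes. Ratios of this kind have been used to count phases [17] and to establish spectral gaps [18].

*2.3) "Maxwell" construction with error bars*

Put $c(\delta)=\ln3+2^d\ln(4\cdot9^d/\delta)$. A box and a window *pass the test* if there is a number $D\ge0$ with
$$
D_L(\beta)\le D\quad\text{for}\quad|\beta-\beta_L|\le\tau:=\frac{2(D+\ln3)}{\delta N},\qquad\quad \Delta-D\ \ge\ c(\delta)+2^d\ln\frac{4^d}{\delta}.\tag{6}
$$
For $\delta=1/5$ the threshold is about 48 in two dimensions and 124 in three. Define
$$
y=\exp\Big(-\frac{\Delta-D-c(\delta)}{2^d}\Big)\le4^{-d}\delta,\qquad \sigma_L=\frac{\Delta-D-c(\delta)}{2L^{d-1}}=\frac{\ln(1/y)}{(L/2)^{d-1}} .
$$
Let $u_L(\beta)$ be the canonical mean of $e$ in the box.

**Theorem 1.** *If one box passes the test, the infinite system has a first-order transition with the following properties.*

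*a) $|\beta_{tr}-\beta_L|<\tau$.*

*b) $e_-\le a+y$ and $e_+\ge b-y$. For every $t>0$,*
$$
\delta-2y\ \le\ q_{lat}\ \le\ u_L(\beta_L-\tau-t)-u_L(\beta_L+\tau+t)+\frac{2D}{tN}.
$$

*c) $\sigma\ge\sigma_L$, for every aspect ratio $A'$.*

Call a first-order transition *regular* if on cubes ($A=1$):

- (R1) $D_L(\beta)\le C$ for all $L$ and all $\beta$ in a neighbourhood of $\beta_{tr}$;
- (R2) $P_{L,\beta_{tr}}(W)\to0$ for every closed $W\subset(e_-,e_+)$.

No rate is required in (R2). Both conditions follow from the standard finite-size form
$$
Z_L=(1+o(1))\big[n_-\exp(Np_-(\beta))+n_+\exp(Np_+(\beta))\big],\tag{7}
$$
valid uniformly near $\beta_{tr}$, with constants $n_\pm\ge1$ and differentiable $p_\pm$ that cross at $\beta_{tr}$ with slopes $-e_\pm$. Indeed (R1) is immediate, and $Z_L(\beta_{tr}+s/N)/Z_L(\beta_{tr})$ tends to the Laplace transform of two atoms at $e_\pm$. For the Potts model with sufficiently many states, (7) is proved in every $d\ge2$ in [10].

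**Theorem 2.** *Let the transition be regular, let $A>2d(d-1)$, and put $\lambda=d(d-1)/A$.*

*a) The surface tension $\sigma$, defined with aspect ratio $A$, is positive, finite and independent of $A$. It equals the supremum of $\sigma_L$ over all tests, of any size and shape, that are passed with $m\in(e_-,e_+)$.*

*b) For any sequence of windows inside $\Pi=[e_-+\lambda q_{lat},\ e_+-\lambda q_{lat}]$,*
$$
\lim_{L\to\infty}\frac{\Delta}{2L^{d-1}}=\sigma .
$$

*c) For every fixed window in $(e_-,e_+)$ and boxes of any fixed shape, $\Delta\le2\sigma L^{d-1}+O(1)$.*

*d) On cubes, every fixed window in $(e_-,e_+)$ passes the test for large $L$, with $\tau=O(1/N)$ and $y\to0$.*

One may take $A=8$ in two dimensions and $A=16$ in three. The intruder then has a *flat bottom* at depth $2\sigma L^{d-1}$, as seen in simulations of long boxes [5]. By d), both bounds on $q_{lat}$ in Theorem 1 become exact: let $L\to\infty$, then $t\to0$ and $W\uparrow(e_-,e_+)$.

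*2.4) An intruder without a phase transition*

Shallow intruders occur at continuous transitions [19]. In fact *no depth is sufficient by itself*, so the defect cannot be dropped from (6).

Let the spins be uniform in the group $\mathbb Z_2^r$ of order $g=2^r$. Put $h=0$ if the corner spins of the cube sum to zero, and $h=1$ otherwise. This is a variant of the plaquette models of [20]. With free boundaries the cube sums are independent and uniform. Thus $p=\ln[g^{-1}+(1-g^{-1})\exp(-\beta)]$ is analytic.

On a torus the cube sums are uniform among the arrays that sum to zero along every lattice line. Such an array is determined freely by its entries on $Y=\{x:\text{all }x_i\ne0\}$, or on any translate of $Y$. At most $g^{|F\cap(Y+v)|}$ arrays are therefore supported in a set $F$ of cubes, for each $v$.

The mean of $|F\cap(Y+v)|$ over $v$ is $|F||Y|/N$. The Fourier transform of the indicator of $Y$ has no zeros, so this function of $v$ is constant only when $F$ is empty or full. For every other $F$ its minimum is at most $(|F||Y|-1)/N$.

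At $\beta=|Y|\ln g/N$ the energies $e=0$ and $e=1$ consequently have relative weights $1$ and at least $1-N/g$. All other energies together have weight at most $2^Ng^{-1/N}$. By (4), on any finite list of boxes, $\Delta\to\infty$ for every window as $g\to\infty$.

## 3. From the small system to the bulk

*3.1) Two boxes fix the bulk free energy*

**Lemma 1.** *On tori with even sides, $F=\ln Z/\text{volume}$ is non-increasing in each side, and*
$$
0\le\ln Z_L-Np\le D_L.\tag{8}
$$

*Proof.* The argument is of the type used by Calkin and Wilf [21]. Along any axis $Z=\operatorname{Tr}T^n$, where the transfer operator $T$ has a bounded symmetric kernel. For even $n$, $Z^{1/n}$ is the Schatten norm $\|T\|_n$, which is non-increasing in $n$. This gives the monotonicity and the left inequality.

Moreover $\operatorname{Tr}T^{2n}\le\|T\|_\infty^n\operatorname{Tr}T^n$. In each single side this reads $F(\infty)\ge2F(2n)-F(n)$. Let $F_0$ belong to the given box. Let $G_j$ belong to the box whose first $j$ sides are doubled and whose other sides are infinite. Together with monotonicity we get $G_{j-1}\ge2G_j-F_0$. Hence $F_0-G_0\le2^d(F_0-G_d)$. Since $G_0=p$, this is the right inequality. ∎

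*3.2) The price of intermediate energies*

For the rest of Section 3 the test is passed and $|\beta-\beta_L|\le\tau$. The symbols $P$ and $Z$ refer to the large box, with $M\to\infty$.

I use the *chessboard estimate* [13] in the following form. Cut the torus by lattice planes into $n$ congruent boxes $Q$, with an even number of boxes, or a single one, along each axis. Let $E_Q$ depend on the spins in the closed box $Q$. Let $E_Q^r$ be the event that $E_Q$ and all its mirror images in the cutting planes occur. Then
$$
P\Big(\bigcap_QE_Q\Big)\le\prod_QP(E_Q^r)^{1/n}.\tag{9}
$$
Its hypothesis, reflection positivity, holds for every real $\beta$: given the spins on two opposite planes, the two halves are independent and identically distributed up to reflection.

Tile the large box with $n_b$ *blocks* whose sides $\ell_i$ are half those of the small box. By cubic symmetry the long side of the blocks may lie along any chosen axis. A block, or a translate of one, is *marked* if the mean of $h$ over it lies in $W$. Put
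$$
z=\big(3\exp(D-\Delta)\big)^{1/2^d}=\frac{\delta y}{4\cdot9^d}.
$$

**Lemma 2.** *Take $j$ blocks and displace them arbitrarily along one common axis, so that their interiors are disjoint. They are all marked with probability at most $z^j$.*

*Proof.* Let $P_*$ be the probability that all blocks of the tiling are marked. Along axis $i$ we have $ZP_*=\operatorname{Tr}K^{n_i}$. Here $n_i$ is the even number of blocks along that axis, and $K$ is the symmetric kernel of a slab of marked blocks.

Use $\operatorname{Tr}K^{n_i}\le(\operatorname{Tr}K^2)^{n_i/2}$ along each axis in turn. This reduces the large box to the small one with all its $2^d$ blocks marked, which forces $e\in W$. Thus
$$
ZP_*\le\big[Z_LP_{L,\beta}(W)\big]^{n_b/2^d}.
$$
By (8), $Z\ge\exp(Np\,n_b/2^d)$ and $Z_L\le\exp(Np+D)$. With (4) this gives $P_*\le z^{n_b}$.

Now apply (9) to the $n_b/n_i$ columns of blocks parallel to the axis $i$ of displacement. A column containing $k$ of the given blocks is reflected into $k$ full slabs of marked blocks. Their weight is $\operatorname{Tr}(KT^{g_1}\cdots KT^{g_k})$, where $\sum g_s=(n_i-k)\ell_i$. Hölder's inequality for traces bounds it by
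$$
\|K\|_{n_i}^k\,\|T\|_{n_i\ell_i}^{(n_i-k)\ell_i}=Z\,P_*^{k/n_i}.
$$
The column therefore contributes at most $P_*^{k/n_b}\le z^k$ to (9). ∎

Give a block the sign $+$ if its mean energy exceeds $m$, and $-$ otherwise. An edge of the lattice of blocks is *cut* if it joins opposite signs.

Slide a block across a cut edge. Its mean energy passes $m$, in steps of at most $1/\ell_i$. Consider the two end positions and the positions spaced $\lfloor\delta\ell_i\rfloor\ge1$ apart. There are at most $4/\delta$ of them, and one is marked. Lemma 2 thus gives, for parallel edges without common endpoints,
$$
P(j\text{ given such edges are cut})\le(4z/\delta)^j=(9^{-d}y)^j.\tag{10}
$$
Any $k$ edges contain at least $k/2d$ parallel disjoint ones. With $\xi=y^{1/2d}\le\frac12$ it follows that
$$
P(k\text{ given edges are cut})\le(\xi/3)^k.\tag{11}
$$

*3.3) Phases and phase boundaries*

Call a set of edges *closed* if every elementary square of the block lattice contains an even number of them. A *contour* is a minimal non-empty closed set. The cut edges form a closed set, which I split into disjoint contours by a fixed rule.

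At most $3^{k-1}$ contours of $k$ edges contain a given edge (cf. [22]). Indeed, a non-empty proper part of a contour has an odd square, and the first such square offers at most three continuations.

A contour $\gamma$ is *small* if $|\gamma|\le M^{1/4}$. Being connected through squares, it then cannot wind around the torus. It is the boundary of a set $\operatorname{Int}\gamma$, and the lattice isoperimetric inequality gives $|\gamma|\ge2d$ and $|\operatorname{Int}\gamma|\le(|\gamma|/2d)^2$.

Reverse the signs inside each small contour in turn. Call the resulting sign of a block its *phase*. The phase changes exactly across the union $\Gamma$ of the large contours. A block is *exceptional* if it is marked or lies inside a small contour. Every other block has energy below $a$ in the phase $-$, and above $b$ in the phase $+$.

Let $\mu$ be the largest number of parallel disjoint edges in $\Gamma$. Then $|\Gamma|\le2d\mu$.

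**Lemma 3.** *(i) In a fixed dyadic box $Q\subset\mathcal T$, the fraction of exceptional blocks exceeds $y$ with probability at most $\exp(-c_QM^{d-3/4})$, where $c_Q>0$.*

*(ii) For $y<y'<1$ there is a constant $C'$ with $P(\mu\ge j)\le C'y'^{\,j}$ for all $j$.*

*Both statements hold for large $M$.*

*Proof.* (i) Let $|Q|$ count the blocks in $Q$, and let $X_1$ count the marked ones. Lemma 2 gives $\langle2^{X_1}\rangle\le(1+z)^{|Q|}$. Since $z\le y/324$, the event $X_1\ge y|Q|/2$ has probability exponentially small in $M^d$.

Let $X_2=\sum|\operatorname{Int}\gamma\cap Q|$, summed over the small contours of the configuration. The torus has at most $d\,n_b3^{k-1}/k$ contours with $k$ edges. Summing over all possible small contours and using translation invariance,
$$
\sum_\gamma(\xi/3)^{|\gamma|}\,|\operatorname{Int}\gamma\cap Q|\le\frac{|Q|}{12d}\sum_{k\ge2d}k\xi^k\le\frac{4d+2}{12d}\,y|Q|\le\frac5{12}\,y|Q|.
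$$
Take $s=M^{-3/4}$, so that $s|\operatorname{Int}\gamma|\to0$ uniformly. The contours of a configuration are disjoint. Expanding the product and using (11) therefore gives
$$
\langle\exp(sX_2)\rangle\le\prod_\gamma\Big[1+(\xi/3)^{|\gamma|}\big(\exp(s|\operatorname{Int}\gamma\cap Q|)-1\big)\Big]\le\exp\Big[\big(\tfrac5{12}+o(1)\big)\,s\,y|Q|\Big].
$$
Chebyshev's inequality for $X_2\ge y|Q|/2$ completes (i).

(ii) For fixed $\theta<1/3$, the sum over all possible $\Gamma$ obeys
$$
\sum_\Gamma\theta^{|\Gamma|}\le\exp\Big(d\,n_b\sum_{k>M^{1/4}}(3\theta)^k\Big)\le2 .
$$
So there are at most $2\theta^{-2dj}$ candidates with $|\Gamma|\le2dj$. By (10), $P(\mu=j)\le2[(3\theta)^{-2d}y]^j$. Choose $\theta$ close to $1/3$ and sum over $j$. ∎

*3.4) The cost of a profile*

Write $\|\partial_i\chi\|$ for the total variation of $\chi$ along axis $i$. Standard facts on functions of bounded variation are taken from [23]. A bar denotes an average.

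**Lemma 4.** *If $I(w)<\infty$, then $w\notin(a+y,b-y)$ almost everywhere. The indicator $\chi$ of $\{w\ge b-y\}$ satisfies*
$$
I(w)\ge\sigma_L\|\partial_i\chi\|\qquad\text{for every }i.\tag{12}
$$

*Proof.* Put the long side of the blocks along axis $i$. Their faces normal to this axis then have area $(L/2)^{d-1}$. Fix $y'\in(y,1)$ and $t>I(w)/\ln(1/y')$.

Along a subsequence of sizes, any neighbourhood of $w$ is more probable than the event $\mu>tM^{d-1}$ together with finitely many of the events in Lemma 3(i). A diagonal choice therefore yields configurations, with $M\to\infty$, such that

- $w_M\to w$;
- $\mu\le tM^{d-1}$;
- every dyadic box eventually has an exceptional fraction at most $y$.

Let $\chi_M$ be the rescaled indicator of the phase $+$. Its perimeter is bounded, since $|\Gamma|\le2d\mu$. A subsequence converges in $L^1$ to an indicator $\chi$. On each dyadic box,
$$
b-y-(1-\bar\chi)\ \le\ \bar w\ \le\ a+y+\bar\chi .
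$$
By Lebesgue's differentiation theorem, $w\le a+y$ where $\chi=0$, and $w\ge b-y$ where $\chi=1$. This proves the first claim and identifies $\chi$.

On the lines parallel to axis $i$, consider the maximal runs of consecutive edges of $\Gamma$. There are at most $\mu$ runs in all, because one edge from each gives a disjoint family. Make $\chi_M$ constant on the inner blocks of each run, so that the run leaves at most one jump. This changes $O(M^{d-1})$ blocks and does not affect the limit.

Lower semicontinuity of the variation now gives $\|\partial_i\chi\|\le t(L/2)^{d-1}$. Let $t\downarrow I(w)/\ln(1/y')$ and then $y'\downarrow y$. ∎

*3.5) Proof of Theorem 1*

Suppose $p$ is differentiable at $\beta$, with $|\beta-\beta_L|\le\tau$. By (2) and (3) there is a profile with $I(w)=0$ and $\bar w=-p'(\beta)$. By (12) its $\chi$ is constant. Hence
$$
-p'(\beta)\notin(a+y,\,b-y).\tag{13}
$$

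At $\beta_L$ each side of $W$ has weight above $1/3$. The function $g(\beta)=\ln Z_L(\beta)+\beta mN$ therefore satisfies
$$
g(\beta_L\pm\tau)-g(\beta_L)=\ln\big\langle\exp(\mp\tau N(e-m))\big\rangle>\tfrac12\tau N\delta-\ln3=D .
$$
By (8), the convex function $p+m\beta$ is larger at $\beta_L\pm\tau$ than at $\beta_L$. It attains its minimum at a point $\beta_{tr}$ strictly between $\beta_L-\tau$ and $\beta_L+\tau$.

To the left of $\beta_{tr}$ we have $-p'\ge m$, and to the right $-p'\le m$. By (13) these improve to $-p'\ge b-y$ and $-p'\le a+y$. This proves a) and the lower bound in b). It also shows that $\beta_{tr}$ is the only point with $m\in[e_-,e_+]$.

Convexity and (8) give
$$
e_+\le\frac{p(\beta_{tr}-t)-p(\beta_{tr})}{t}\le u_L(\beta_{tr}-t)+\frac D{tN},
$$
and likewise $e_-\ge u_L(\beta_{tr}+t)-D/(tN)$. Since $u_L$ decreases, the upper bound in b) follows.

Finally, (12) gives $I(w^{(t)})\ge2\sigma_L$ for every flat profile. This is c). ∎

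## 4. The surface tension at a regular transition

This section proves Theorem 2. Unless another value is shown, $\beta=\beta_{tr}$.

*4.1) The test is passed*

Fix any aspect ratio $A$. Lemma 1 and (R1) give $\ln Z_L-Np\le AC$ near $\beta_{tr}$, and hence $D_L\le2^dAC$ there. For $s>0$, (8) and convexity of $p$ yield
$$
\langle\exp(-s(e-e_-))\rangle=\exp(se_-)\,\frac{Z_L(\beta_{tr}+s/N)}{Z_L(\beta_{tr})}\ge\exp(-AC).
$$
Use (2), and let first $L$ and then $s$ tend to infinity. This gives $\liminf P_{L,\beta_{tr}}(e<e_-+\zeta)\ge\exp(-AC)$ for every $\zeta>0$. The same argument applies at $e_+$. Both phases thus keep a positive weight.

Consider windows inside a fixed compact part of $(e_-,e_+)$. By (4),
$$
\Delta=-\ln P_{L,\beta_{tr}}(W)+O(1).\tag{14}
$$
By (2), applied on either side of $\beta_{tr}$, we have $\beta_L\to\beta_{tr}$. Also $\delta N\ge2L^{d-1}$. So $D=2^dAC$ satisfies the first condition in (6) for large $L$. With (R2), this proves d).

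Let $\sigma_*>0$ be the supremum in Theorem 2a). All tests entering it locate the same $\beta_{tr}$, by Section 3.5. If the threshold in (6) is reached, then $\sigma_L\le\sigma_*$; if not, the threshold itself bounds $\Delta$. In either case
$$
\Delta\le2\sigma_*L^{d-1}+D+c(\delta)+2^d\ln(4^d/\delta).\tag{15}
$$

*4.2) Profiles of finite cost*

From now on the aspect ratio of $\mathcal T$ is $A>2d(d-1)$. Cut $\mathcal T$ by dyadic planes into $n$ congruent boxes $Q$. Let $w^Q$ be the extension of $w|_Q$ by reflections. Applying (9) to shrinking neighbourhoods of the restrictions $w|_Q$ gives
$$
I(w)\ge\frac1n\sum_QI(w^Q).\tag{16}
$$

Let $I(w)<\infty$. By (16) and (2), all dyadic averages of $w$ lie in $[e_-,e_+]$. By d) and Lemma 4, with $W\uparrow(e_-,e_+)$, the profile avoids the open interval. Therefore $w=e_-+q_{lat}\chi$ with an indicator $\chi$. This $\chi$ is the one in Lemma 4 for every test under consideration, so
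$$
I(w)\ge\sigma_*\|\partial_i\chi\|\qquad\text{for every }i.\tag{17}
$$
By (5) and (3), some profile with $\bar w\in\Pi$ has finite cost. Its $\chi$ is not constant, so $\sigma_*<\infty$.

The estimate (17) sees one direction at a time. Reflection allows the direction to vary along the box. Put $k=d-1$, and let $\rho_i$ be the measure $|\partial_i\chi|$ projected onto the long axis. After a translation, no dyadic point is an atom of any $\rho_i$.

Apply (16) to slabs $Q$, and (17) to each $w^Q$. Reflection creates no jumps, so $\|\partial_i\chi^Q\|=n\rho_i(Q)$ and
$$
I(w)\ge\sigma_*\sum_Q\max_i\rho_i(Q).
$$
Approximating a Borel set $B$ of heights by unions of dyadic intervals gives
$$
I(w)\ge\sigma_*\Big[\rho_d(B^c)+\frac1k\sum_{i<d}\rho_i(B)\Big].
$$

Let $f(t)$ be the mean of $\chi$ over the cross-section at height $t$. Its variation measure satisfies $|df|\le\rho_d$.

For the other directions I use the inequality of Bollobás and Leader [24]: a set $X\subset\mathbb Z_n^k$ with $|X|\le n^k/2$ has at least $\min_{1\le r\le k}2r|X|^{1-1/r}n^{k/r-1}$ boundary edges. Sample a cross-section on a fine, randomly shifted grid. In the limit, its variations along the $k$ axes add up to at least $kG(f)$, where
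$$
G(v)=\frac2k\min(v,1-v)^{1-1/k}\quad(0<v<1),\qquad G(0)=G(1)=0 .
$$
Altogether,
$$
I(w)\ge\sigma_*J,\qquad J=\sup_B\Big[\,|df|(B^c)+\int_BG(f)\,dt\Big].\tag{18}
$$

*4.3) In a long box the phases separate into slabs*

**Lemma 5.** *If $\lambda\le\bar f\le1-\lambda$, then $J\ge2$. If $J=2$, both $\{f=0\}$ and $\{f=1\}$ have positive length.*

*Proof.* Suppose $J\le2$. Taking $B$ to be the whole circle gives $\int\min(f,1-f)\,dt\le k$. Since $A\lambda=k(k+1)$,
$$
|\{f<\tfrac12\}|\ \ge\ \int(1-f)\,dt-\int_{f\ge1/2}(1-f)\,dt\ \ge\ k^2 .
$$
Put $\Phi(v)=\int_{f\le v}G(f)\,dt$. Assume that $\{f=0\}$ is a null set and that $\Phi(v)\le2v$ for all $v<\frac12$. Since $1/G$ is non-increasing on $(0,\frac12)$,
$$
|\{f<\tfrac12\}|=\int_{(0,1/2)}\frac{d\Phi}{G}\le2\int_0^{1/2}\frac{dv}{G(v)}=2^{-1/k}k^2<k^2,
$$
a contradiction.

So either $\{f=0\}$ has positive length, and we take $v=0$, or there is a $v<\frac12$ with $\Phi(v)>2v$. In both cases $\{f\le v\}$ has positive length. Choose $v'$ and $\Phi'$ in the same way for $1-f$.

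Let $B$ consist of the continuity points of $f$ at which $f\le v$ or $f\ge1-v'$. Around the circle, $f$ crosses every level between $v$ and $1-v'$ at least twice, and it does so outside $B$. The coarea formula gives $|df|(B^c)\ge2(1-v-v')$. Hence
$$
J\ge2+[\Phi(v)-2v]+[\Phi'(v')-2v']\ge2 .
$$
The last inequality is strict unless both $\{f=0\}$ and $\{f=1\}$ have positive length. ∎

By (18) and Lemma 5, $I(w)\ge2\sigma_*$ whenever $\bar w\in\Pi$. With (3) and (14), this gives $\liminf\Delta/(2L^{d-1})\ge\sigma_*$ for any windows in $\Pi$. Since $\delta\ge2/L$, the remainder in (15) is $O(\ln L)$, which gives the opposite bound. Thus
$$
\lim_{L\to\infty}\frac{\Delta}{2L^{d-1}}=\sigma_*.\tag{19}
$$

*4.4) The limit is the tension of a flat interface*

It remains to show $\sigma=\sigma_*$. Theorem 1c) gives $\sigma\ge\sigma_*$.

Apply (19), (14) and (3) to the window $\Pi$ itself. They produce a profile with $\bar w\in\Pi$ and $I(w)=2\sigma_*$. For this profile $J=2$. By Lemma 5, almost every line parallel to the long axis meets both phases, so it carries at least two jumps. By (17), $\|\partial_d\chi\|\le2$. Almost every line therefore carries exactly two.

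Now apply (16) to thin columns $Q$ parallel to the long axis. Each reflected profile has $\|\partial_d\chi^Q\|=2$, so $I(w^Q)\ge2\sigma_*$. The average of these costs is at most $I(w)=2\sigma_*$. Hence $I(w^Q)=2\sigma_*$ for *every* column.

Let the columns shrink to a line with two jumps whose foot is a Lebesgue point of the $L^1$-valued map $x'\mapsto\chi(x',\cdot)$. Then $w^Q$ converges in $L^1$ to a translate of a flat profile $w^{(t)}$. Lower semicontinuity gives $I(w^{(t)})\le2\sigma_*$, that is, $\sigma\le\sigma_*$.

The number $\sigma_*$ does not depend on $A$. This proves a), and b) and c) are now (19) and (15). ∎

## 5. Conclusion

For lattice models with cubic symmetry and bounded interactions within a unit cube, the microcanonical Maxwell construction of [1] is now a theorem with error bars.

a) At every regular first-order transition and in every dimension $d\ge2$, the depth of the intruder in a long box, divided by twice the cross-section, converges to the tension of a flat interface. This includes the three-dimensional Potts model with many states.

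b) The surface tension is the supremum of explicit finite-size lower bounds. For a fixed window, the finite-size estimate never overshoots it by more than $O(L^{1-d})$.

c) The entropies of *two finite boxes* suffice to establish a bulk transition, to bracket its temperature and latent heat, and to bound its surface tension from below.

d) The intruder alone does not suffice. A model with an analytic free energy can have an arbitrarily deep one, which is why the defect enters the test.

e) The results have limits. They concern periodic lattice systems with dyadic sizes and an energy resolution of order $L^{d-1}$. Convergence is proved for long boxes, while for cubes only the one-sided bound is obtained. I have no rate for the approach from below. The metal clusters of [1] lie outside the class treated here.
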